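\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbb D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\sbf}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\LD}{\mathrm{LD}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{The Density of the Area Integral and Uniform Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be harmonic in an open set $\Omega\subset\R^{n+1}$ with uniformly rectifiable boundary. We prove that Gundy's maximal density of the area integral of $u$ is controlled by the area integral and by the non-tangential maximal function, through good-$\lambda$ inequalities with optimal decay. This carries the half-space estimates of Gundy--Silverstein and Ba\~nuelos--Moore to Lipschitz domains and beyond, with no connectivity assumption, and gives a Kesten type law of the iterated logarithm. Conversely, for $n\ge2$, each of the two resulting $L^p$ estimates characterizes uniform rectifiability.
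\end{abstract}

\maketitle

\section{Introduction}

This paper resolves a problem left open by the work of Ba\~nuelos and Moore \cite{BM,BMbook}: on a Lipschitz domain, is the maximal density of the area integral controlled by the area integral and by the non-tangential maximal function, with the good-$\lambda$ decay that holds for martingales? We show that it is, and that the right hypothesis is uniform rectifiability (UR) of the boundary.

Throughout, $\Omega\subset\R^{n+1}$, $n\ge1$, is open, $E=\partial\Omega$ is $n$-dimensional Ahlfors--David regular (ADR), and either $\Omega$ is bounded or $E$ is unbounded. We write $\sigma=\mathcal H^n|_E$ and $\delta=\dist(\cdot,E)$. For $x\in E$ and $\alpha>1$ put
\[
h=h(x,Y)=\delta(Y),\qquad \Gamma_\alpha(x)=\{Y\in\Omega:|Y-x|<\alpha h(x,Y)\}.
\]
If $u$ is real and harmonic in $\Omega$, then $\mu_a=\Delta(u-a)^+$ is a positive measure carried by $\{u=a\}$. The area integral, its maximal density and the non-tangential maximal function are
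\begin{gather*}
A_\alpha u(x)=\Big(\int_{\Gamma_\alpha(x)}h^{1-n}|\nabla u|^2\,dY\Big)^{1/2},\qquad
D_\alpha u(x)=\sup_{a\in\R}\int_{\Gamma_\alpha(x)}h^{1-n}\,d\mu_a,\\
N_\alpha u(x)=\sup_{\Gamma_\alpha(x)}|u|.
\end{gather*}
A level set may run along the edge of a cone, so we also use smoothed versions. Given a Lipschitz function $\psi:[0,\infty)\to[0,1]$ vanishing on $[\alpha,\infty)$, we define $A_\psi u$ and $D_\psi u$ by inserting the factor $\psi(|Y-x|/h)$ in the two integrals.

\begin{theorem}\label{main}
Suppose that $E$ is UR, and let $1<\alpha<\beta$ and $\psi$ be as above. There are constants $c,C>0$, depending only on $n,\alpha,\beta,\psi$ and the ADR and UR constants, such that for all harmonic $u$, all $\lambda>0$ and all $0<\eps<1$,
\begin{align}
\sigma\{D_\psi u>2\lambda,\ A_\beta u\le\eps\lambda\}&\le Ce^{-c/\eps^2}\sigma\{D_\psi u>\lambda\},\label{DA}\\
\sigma\{D_\psi u>2\lambda,\ N_\beta u\le\eps\lambda\}&\le Ce^{-c/\eps}\sigma\{D_\psi u>\lambda\},\label{DN}\\
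\sigma\{A_\psi u>2\lambda,\ D_\beta u\le\eps\lambda\}&\le Ce^{-c/\eps^2}\sigma\{A_\psi u>\lambda\}.\label{AD}
\end{align}
For $0<p<\infty$ we have, in $L^p(\sigma)$,
\begin{equation}\label{Lp}
\|D_\alpha u\|_p\lesssim\|A_\beta u\|_p,\qquad
\|D_\alpha u\|_p\lesssim\|N_\beta u\|_p,\qquad
\|A_\alpha u\|_p\lesssim\|D_\beta u\|_p,
\end{equation}
with constants $O(\sqrt p)$, $O(p)$ and $O(\sqrt p)$ as $p\to\infty$.

The same statements hold for vertical cones, that is, when $\Omega$ lies above the graph of an $M$-Lipschitz function, $h(x,Y)=Y_{n+1}-x_{n+1}$ and $M\sqrt{\beta^2-1}<1$.
\end{theorem}

The powers of $\eps$ cannot be improved (Remark \ref{sharp}). The same estimates give laws of the iterated logarithm modelled on Kesten's laws for Brownian local time. A superscript $t$ will mean that the cone is cut down to $\{t<|Y-x|<1\}$.

\begin{corollary}\label{LIL}
Under the hypotheses of Theorem \ref{main},
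\[
\limsup_{t\to0}\frac{D^t_\alpha u(x)}{A^{t/2}_\beta u(x)\sqrt{\log\log A^{t/2}_\beta u(x)}}\le C
\]
for $\sigma$-a.e.\ $x$ at which the denominator tends to infinity. The same holds with $A$ and $D$ interchanged.
\end{corollary}

Let us describe the background. Barlow and Yor \cite{BY} proved that the maximal local time of a continuous martingale is comparable in $L^p$ to its square function. Gundy \cite{G1,G2} introduced $D$ as the analogue of maximal local time for harmonic functions. He and Silverstein \cite{GS} showed that it characterizes $H^p$ in the half-space, and Brossard \cite{Br} related its finiteness to non-tangential convergence. Ba\~nuelos and Moore \cite{BM} then proved good-$\lambda$ inequalities among $A$, $N$ and $D$, and a Kesten type law. Their bounds for $A$ and $N$ in terms of $D$ hold on Lipschitz domains, so \eqref{AD} is new only in its generality. To our knowledge, good-$\lambda$ bounds for $D$ itself were available only in the half-space, and $D$ has not been studied on UR sets.

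For $A$ and $N$ the role of rectifiability is understood. Hofmann, Martell and Mayboroda \cite{HMM,HMM2} proved Carleson measure estimates and the bound $\|Au\|_p\lesssim\|Nu\|_p$ on UR sets. Garnett, Mourgoglou and Tolsa \cite{GMT} proved converses, and Bortz and Tapiola \cite{BT} obtained a converse from $\eps$-approximability in $L^p$. Without connectivity $A$ cannot control $N$, as locally constant functions show. By \eqref{Lp}, the equivalence of $A$ and $D$ does survive. It also detects the geometry.

\begin{theorem}\label{char}
Let $n\ge2$ and let $\Omega$ satisfy the corkscrew condition. Fix $p\in(n/(n-1),\infty)$ and $\alpha,\beta>1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is UR.
\item[(b)] $\|D_\alpha u\|_p\le C\|A_\beta u\|_p$ for all harmonic $u$ in $\Omega$.
\item[(c)] $\|D_\alpha u\|_p\le C\|N_\beta u\|_p$ for all harmonic $u$ in $\Omega$.
\end{enumerate}
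\end{theorem}

We do not know whether the third estimate in \eqref{Lp} alone implies (a).

The proof of Theorem \ref{main} has two parts. We first obtain a weak, scale-invariant bound by conditioning local times on the exit point of Brownian motion, a device due to Gundy \cite{G2}. We apply it in unions of truncated cones supplied by the corona decomposition of \cite{HMM}. We then upgrade this bound to a Gaussian one, using only that $D$ is subadditive over scales while $A^2$ is additive. For Brownian motion, scaling and subadditivity were used to study local times by Bass \cite{Ba} and Davis \cite{Da}. For Theorem \ref{char} we use the test functions of \cite{GMT} and, as in \cite{BT}, combine random signs with an $L^p$ hypothesis.

\section{Preliminaries and Definitions}

The set $E$ is \emph{ADR} if $\sigma(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. It is \emph{UR} if, in addition, a fixed proportion of each such $E\cap B(x,r)$ lies in the image of an $n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant. The \emph{corkscrew condition} asks that $\Omega\cap B(x,r)$ contain a ball of radius comparable to $r$.

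We use the dyadic cubes $\dd$ of $E$ \cite{DS}. A cube $Q$ has side length $\ell(Q)=2^{-k}$ and a center $x_Q\in Q$, with $Q\subset B(x_Q,a_1\ell(Q))$ and $\sigma(Q)\approx\ell(Q)^n$. If $E$ is bounded, there is a top generation with $\ell(Q)\approx\diam E$. Cubes of different generations are regarded as distinct, and inclusion between cubes refers to the order of the dyadic tree.

\begin{lemma}[Bilateral corona decomposition {\cite[Section 2]{HMM}}]\label{corona}
Let $E$ be UR, $\eta\ll1$ and $K\gg1$. Then $\dd$ splits into bad cubes and disjoint regimes $\sbf$ with the following properties.
\begin{enumerate}
\item Each $\sbf$ has a largest cube $Q(\sbf)$, and contains every cube lying between one of its members and $Q(\sbf)$.
\item The measures of the bad cubes and of the cubes $Q(\sbf)$ contained in any $R\in\dd$ have sum at most $C_{\eta,K}\sigma(R)$.
\item For each $\sbf$ there is an $\eta$-Lipschitz graph $\mathcal G_\sbf$ such that, for all $Q\in\sbf$, the points of $E$ in $B(x_Q,K\ell(Q))$ are within $\eta\ell(Q)$ of $\mathcal G_\sbf$, and the points of $\mathcal G_\sbf$ in that ball are within $\eta\ell(Q)$ of $E$.
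\end{enumerate}
\end{lemma}

Although \cite{HMM} assumes $n\ge2$, this lemma is derived there from results of David and Semmes that hold for all $n\ge1$.

Applying $\Delta$ to $\int\phi(a)(u-a)^+da$, for $\phi\in C_c(\R)$, gives $\int\phi(a)\mu_a\,da=\phi(u)|\nabla u|^2dY$. Hence, for Borel $U\subset\Omega$ and $g\ge0$,
\begin{equation}\label{occ}
\int_Ug|\nabla u|^2\,dY\le\Big(\osc_Uu\Big)\sup_a\int_Ug\,d\mu_a .
\end{equation}

\begin{lemma}\label{interior}
If $u$ is harmonic in a ball $B$ of radius $r$, then
\begin{multline*}
r^{1-n}\sup_a\mu_a(\tfrac14B)\lesssim r\sup_{\frac12B}|\nabla u|\\
\lesssim\min\Big\{\Big(r^{1-n}\int_B|\nabla u|^2\Big)^{1/2},\ \sup_B|u|,\ r^{1-n}\sup_a\mu_a(B)\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
The first inequality follows from $\int\chi\,d\mu_a=-\int_{\{u>a\}}\nabla u\cdot\nabla\chi$ for a cutoff $\chi$. In the second, only the last bound is not classical. Put $m=\sup_a\mu_a(B)$, $d(X)=\dist(X,\partial(\frac34B))$ and $b=\sup_{\frac34B}d^n|\nabla u|<\infty$. For $X\in\frac34B$ and $B'=B(X,d(X)/2)$, the mean value inequality and \eqref{occ} give
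\[
|\nabla u(X)|^2\lesssim d(X)^{-n-1}m\osc_{B'}u\lesssim d(X)^{-2n}mb.
\]
Thus $b\lesssim m$.
\end{proof}

Until the end of Section 4 we extend $u$ by zero to $\R^{n+1}\setminus\overline\Omega$ and drop the requirement $Y\in\Omega$ from the cones. This changes none of the functionals. For both choices of $h$, we have $h\le|Y-x|$, the function $h$ is $1$-Lipschitz in each variable, and $h\approx\delta\approx|Y-x|$ on $\Gamma_\beta(x)$.

Fix equally spaced numbers $\alpha<\alpha_1<\alpha_2<\alpha_3<\beta$. The parameters $c_0$, $1/L$ and $\eta$ below are small, depending only on $\alpha$, $\beta$ and the structural constants. Put $t_Q=L\ell(Q)$ and
\begin{align*}
U_Q&=\{Y\in\Gamma_{\alpha_1}(x_Q):t_Q<|Y-x_Q|<4t_Q\},\\
U_Q^*&=\{Y\in\Gamma_{\alpha_3}(x_Q):t_Q/(4\beta)<|Y-x_Q|<10t_Q\}.
\end{align*}
Since $\diam Q\le2a_1t_Q/L$, we have for all $x,x'\in Q$
\begin{gather}
\Gamma_\alpha(x')\cap\{\tfrac32t_Q\le|Y-x|<3t_Q\}\subset U_Q,\label{W1}\\
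\bigcup_{Y\in U_Q}B(Y,c_0t_Q)\subset U_Q^*\subset\Gamma_\beta(x).\label{W2}
\end{gather}
The sets $U_Q^*$ with $Q\ni x$ have bounded overlap. If $E$ is bounded, we take $L$ so large that $t_R>\diam\Omega$ for top cubes $R$.

For $Q\subset R$, the \emph{chain} $I=[Q,R]$ consists of the cubes $P$ with $Q\subset P\subset R$. Set
\[
A(I)^2=\sum_{P\in I}t_P^{1-n}\int_{U_P}|\nabla u|^2,\qquad
D(I)=\sup_a\sum_{P\in I}t_P^{1-n}\mu_a(U_P),
\]
and $\Phi(I)=A(I)+D(I)$. Define $A^*(I)$ and $D^*(I)$ in the same way with $U_P^*$ in place of $U_P$, and let $N^*(I)=\max_{P\in I}\sup_{U_P^*}|u|$. All these quantities increase with $I$, are subadditive when $I$ is cut into subchains, and are homogeneous of degree one in $u$. The squares $A^2$ and $(A^*)^2$ are additive.

The letter $F$ stands for any one of $A$, $D$, $N$. By \eqref{W2} and Lemma \ref{interior},
\begin{equation}\label{single}
\Phi[P,P]\le C_1F^*[P,P],\qquad F^*[Q,R]\lesssim F_\beta u(x)\quad(x\in Q).
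\end{equation}

\section{Two lemmas}

In this section $B_0=B(X_0,\rho)$, and $V=\C_1\cup\dots\cup\C_J$ is a finite union of open convex sets with $B_0\subset\C_j\subset\kappa B_0$. Then $V$ is starlike with respect to every point of $B_0$, so it is a Lipschitz domain whose character depends only on $n$ and $\kappa$. Let $\omega^Y$ be its harmonic measure, $\omega=\omega^{X_0}$, and $d(Y)=\dist(Y,\partial V)$. Let $G$ be the Green function with pole $X_0$, normalized so that $-\Delta G$ is a unit mass. We use the following classical facts \cite{Dah,JK,K}.
\begin{enumerate}
\item[(H1)] The measure $\omega$ is doubling. Suppose that $z\in\partial V$ and $|Y-z|\le\kappa'd(Y)$, and let $S_Y=\partial V\cap B(z,\kappa'd(Y))$. Then, with constants depending also on $\kappa'$,
\[
G(Y)\,\omega^Y(S)\gtrsim d(Y)^{1-n}\omega(S)\quad\text{for Borel }S\subset S_Y,
\]
and $G(Y)\lesssim d(Y)^{1-n}\omega(S_Y)$ if $Y\notin\frac12B_0$.
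\item[(H2)] There is $\theta>0$ with $\mathcal H^n(S)\lesssim\omega(S)^\theta\rho^n$ for Borel $S\subset\partial V$.
\item[(H3)] The non-tangential maximal function of the Poisson integral is a bounded operator on $L^2(\omega)$.
\end{enumerate}
Let $u$ be harmonic near $\overline V$, and put
\[
\I=\int_VG|\nabla u|^2\,dY=\frac12\int_{\partial V}|u-u(X_0)|^2\,d\omega<\infty.
\]
The first lemma allows a different level on each piece of the boundary.

\begin{lemma}\label{local}
For disjoint Borel sets $S_j\subset\partial V$ and arbitrary $a_j\in\R$,
\[
\sum_j\int_VG(Y)\,\omega^Y(S_j)\,d\mu_{a_j}(Y)\le C\,\I^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $W$ be Brownian motion from $X_0$ and let $\tau$ be its exit time from $V$. The martingale $u(W_{t\wedge\tau})$ has total quadratic variation $q=\int_0^\tau|\nabla u(W_s)|^2ds$, and $\Ex q=2\I$. Let $\mathcal L^a$ be its total local time at $a$, and $\mathcal L^*=\sup_a\mathcal L^a$. The Barlow--Yor inequality \cite{BY} states that $\Ex\mathcal L^*\le C\,\Ex q^{1/2}$, so $\Ex\mathcal L^*\lesssim\I^{1/2}$.

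Let $0\le\phi\in C_c(\R)$ have integral one. By the Markov property and the occupation times formula,
\begin{align*}
2\int_VG\,\omega^Y(S_j)\,\phi(u)|\nabla u|^2dY
&=\Ex\Big[1_{S_j}(W_\tau)\int_0^\tau\phi(u(W_s))|\nabla u(W_s)|^2ds\Big]\\
&=\Ex\Big[1_{S_j}(W_\tau)\int\phi(a)\mathcal L^a\,da\Big]
\le\Ex\big[1_{S_j}(W_\tau)\mathcal L^*\big].
\end{align*}
Let $\phi$ concentrate at $a_j$. The measures $\phi(u)|\nabla u|^2dY$ converge vaguely to $\mu_{a_j}$, and $G(Y)\omega^Y(S_j)$ is non-negative and lower semicontinuous. So the bound passes to the limit, and we sum over $j$.
\end{proof}

The second lemma shows that control of any of the three functionals in the sets $\C_j$ bounds $\I$.

\begin{lemma}\label{energy}
Let $Z_1,\dots,Z_J\notin V$, and suppose that $|Y-Z_j||\nabla u(Y)|\le1$ on $\C_j$ for every $j$. Suppose also that one and the same of the following conditions holds for every $j$:
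\begin{enumerate}
\item[(A)] $\int_{\C_j}|Y-Z_j|^{1-n}|\nabla u|^2\,dY\le1$;
\item[(D)] $\sup_a\int_{\C_j}|Y-Z_j|^{1-n}\,d\mu_a\le1$;
\item[(N)] $|u|\le1$ on $\C_j$.
\end{enumerate}
Then $\I\le C(n,\kappa)$.
\end{lemma}

\begin{proof}
Case (N) is immediate. In the other cases we scale so that $\rho=1$. For $z\in\partial V$ put
\begin{gather*}
\gamma(z)=\{sz+(1-s)X:0\le s<1,\ X\in\tfrac12B_0\},\\
T(z)=\int_{\gamma(z)}|Y-z|^{1-n}|\nabla u|^2\,dY.
\end{gather*}
Choose $j$ with $z\in\overline{\C_j}$. By convexity, $\gamma(z)\subset\C_j$ and $d(Y)\approx|Y-z|$ on $\gamma(z)$.

Every $Y\in V$ can be written as $s\hat Y+(1-s)X_0$ with $\hat Y\in\partial V$, and then $d(Y)\approx1-s$. Moreover $Y\in\gamma(z)$ whenever $|z-\hat Y|<(1-s)/2$. Also $|\nabla u|\le2$ on $\frac12B_0$. Hence (H1) and Fubini's theorem give
\[
\I\lesssim1+\int_{\partial V}T\,d\omega .
\]
Let $z\in\overline{\C_j}\cap\partial V$ and $r=|z-Z_j|$. Where $|Y-z|<r/2$ we have $|\nabla u|\le2/r$, so this part of $\gamma(z)$ contributes $O(1)$ to $T(z)$. Elsewhere $|Y-Z_j|\le3|Y-z|$. Therefore
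\[
T(z)\lesssim1+\int_{\gamma(z)}|Y-Z_j|^{1-n}|\nabla u|^2\,dY.
\]
This settles case (A). In case (D), \eqref{occ} gives $T(z)\lesssim1+\sup_{\gamma(z)}|u-u(X_0)|$. By (H3) we get $\I\lesssim1+\I^{1/2}$, and hence $\I\lesssim1$.
\end{proof}

\section{The corona decomposition and the proof of Theorem \ref{main}}

Apply Lemma \ref{corona} with $K=100L$. For a regime $\sbf$, let $e$ be a unit normal to the hyperplane over which $\mathcal G_\sbf$ is a graph. If $P\in\sbf$, then in $B(x_P,50t_P)$ each of the sets $E$ and $x_P+e^\perp$ lies within $C\eta t_P$ of the other. Consequently,
\begin{equation}\label{flat}
\big|h(x_P,Y)-|(Y-x_P)\cdot e|\big|\le C\eta t_P\qquad(|Y-x_P|\le20t_P).
\end{equation}
For vertical cones we treat $\dd$ as a single regime, with $e=e_{n+1}$ and no bad cubes. Then \eqref{flat} is trivial for $Y$ above $x_P$, and no other points will occur.

\begin{lemma}\label{regime}
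Let $R\in\sbf$ and $\lambda\ge1$. The union of the cubes $Q\in\sbf$, $Q\subset R$, with $F^*[Q,R]\le1$ and $\Phi[Q,R]>\lambda$ has measure at most $C\lambda^{-\theta}\sigma(R)$.
\end{lemma}

\begin{proof}
Split $U_P=U_P^+\cup U_P^-$ according to the sign of $(Y-x_P)\cdot e$, and define $A^\pm$, $D^\pm$, $\Phi^\pm$ accordingly. By symmetry, it suffices to bound the union of a finite family of such cubes with $\Phi^+[Q,R]>\lambda/2$. By the Vitali covering lemma we may select $Q_1,\dots,Q_J$ from this family so that, with $Z_j=x_{Q_j}$ and $t_j=t_{Q_j}$, the balls $B(Z_j,t_j)$ are disjoint and their triples cover the union. We must show that $\sum_jt_j^n\lesssim\lambda^{-\theta}t_R^n$.

Put $I_j=[Q_j,R]\subset\sbf$ and consider the convex sets
\[
\C_j=\Big\{Y\in B(Z_j,5t_R):(Y-Z_j)\cdot e>\max\Big(\frac{|Y-Z_j|}{\alpha_2},\frac{t_j}{2\beta}\Big)\Big\}.
\]
They have the following properties.
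\begin{enumerate}
\item[(i)] If $P\in I_j$ and $Y\in U_P^+$, then $B(Y,c_0t_P)\subset\C_j$.
\item[(ii)] If $Y\in\C_j$, there is $P\in I_j$ with $t_P/(2\beta)<|Y-Z_j|<5t_P$ and $B(Y,c_0t_P)\subset U_P^*$.
\item[(iii)] $B_0:=B(x_R+2t_Re,c_0t_R)\subset\C_j\subset(8/c_0)B_0$.
\end{enumerate}
For (ii), take the smallest $P\in I_j$ with $|Y-Z_j|<5t_P$. To check the inclusions, note that $|Z_j-x_P|\le a_1t_P/L$. Replacing $Z_j$ by $x_P$, moving $Y$ by $c_0t_P$, and using \eqref{flat} changes each defining inequality by $O((1/L+c_0+\eta)t_P)$. The gaps in $1<\alpha_1<\alpha_2<\alpha_3$, and those between the radii, absorb these errors.

Let $V=\bigcup_j\C_j$. By (ii), $\overline V$ does not meet $E$, so $u$ is harmonic near $\overline V$ and $Z_j\notin V$. By (ii), Lemma \ref{interior} and $F^*(I_j)\le1$, the function $u/C$ satisfies the hypotheses of Lemma \ref{energy}. Hence $\I\lesssim1$.

Since $\dist(Z_j,\C_j)<t_j/2$, there is $z_j\in\partial V$ with $|z_j-Z_j|<t_j/2$. The sets $S_j=\partial V\cap B(z_j,t_j/2)$ are disjoint, and $\mathcal H^n(S_j)\approx t_j^n$. If $P\in I_j$ and $Y\in U_P^+$, then (i) gives $d(Y)\approx|Y-z_j|\approx t_P\ge t_j$. So by (H1),
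\[
G(Y)\,\omega^Y(S_j)\gtrsim t_P^{1-n}\omega(S_j).
\]
We integrate this against $|\nabla u|^2dY$ and against $\mu_{a_j}$, for arbitrary levels $a_j$, and sum over $P\in I_j$ and over $j$. Bounded overlap, the inequality $\sum_j\omega^Y(S_j)\le1$ and Lemma \ref{local} yield
\[
\sum_j\omega(S_j)\big(A^+(I_j)^2+D^+(I_j)\big)\lesssim\I+\I^{1/2}\lesssim1.
\]
Each bracket is at least $c\lambda$. Thus $\omega(\bigcup_jS_j)\lesssim1/\lambda$, and (H2) completes the proof.
\end{proof}

\begin{lemma}\label{weak}
There is a constant $\Lambda$ such that, for all $R\in\dd$ and $s>0$, the union of the cubes $Q\subset R$ with $F^*[Q,R]\le s$ and $\Phi[Q,R]>\Lambda s$ has measure at most $\sigma(R)/8$.
\end{lemma}

\begin{proof}
We may take $s=1$. Let $\mathcal M$ consist of $R$, the bad cubes in $R$, and the cubes $Q(\sbf)\subset R$. Then $\sum_{P\in\mathcal M}\sigma(P)\le C_2\sigma(R)$. The points lying in more than $k=16C_2$ cubes of $\mathcal M$ form a set of measure at most $\sigma(R)/16$.

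Let $x$ be any other point of a cube $Q$ as in the statement. The chain $[Q,R]$ splits into at most $k$ subchains $[Q',R']$ with $R'\in\mathcal M$, each of which is a single bad cube or lies in one regime. One of them has $\Phi>\Lambda/k$. If $\Lambda>kC_1$, it is not a single cube, by \eqref{single}. Applying Lemma \ref{regime} to each $R'\in\mathcal M$ that lies in a regime, we see that these points $x$ form a set of measure at most $C(\Lambda/k)^{-\theta}C_2\sigma(R)$. Now take $\Lambda$ large.
\end{proof}

We next improve this weak bound to the optimal one. The point is to apply it at the small level $s=m^{-1/2}$, about $m$ times in succession.

\begin{proposition}\label{tails}
Let $(F,F',q)$ be one of $(A,D,2)$, $(N,D,1)$, $(D,A,2)$. For all $R\in\dd$ and $s,\lambda>0$,
\[
\sigma\Big(\bigcup\big\{Q\subset R:F^*[Q,R]\le s,\ F'[Q,R]>\lambda s\big\}\Big)\le Ce^{-c\lambda^q}\sigma(R).
\]
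\end{proposition}

\begin{proof}
Take $s=1$ and fix an integer $m\ge1$. Put $r=m^{-1/2}$ if $F=A$, and $r=1$ otherwise. The \emph{stopping cubes} of a cube $R'$ are the maximal $Q'\subset R'$ for which $F^*[Q',R']>r$ or $\Phi[Q',R']>\Lambda r$. We call $Q'$ of type I if the first inequality holds, and of type II otherwise. By Lemma \ref{weak}, those of type II cover at most one eighth of $R'$.

Start with $R'=R$, and restart at every child of every stopping cube. This cuts each chain $[Q,R]$ into complete blocks, which end in a stopping cube and inherit its type, followed by at most one incomplete block. If the smallest cube of a block $I$ is removed, the remaining cubes have not triggered a stop. So by \eqref{single},
\begin{equation}\label{block}
\Phi(I)\le\Lambda r+C_1F^*(I).
\end{equation}

Prescribe the types of the first $2m$ blocks, with $f$ of them of type II. By induction on the number of blocks, the points of $R$ that follow this pattern have measure at most $8^{-f}\sigma(R)$. Let $\Sigma$ be the union of these sets over all patterns with $f\ge m$. Then
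\[
\sigma(\Sigma)\le4^m8^{-m}\sigma(R)=2^{-m}\sigma(R).
\]

Now suppose that $F^*[Q,R]\le1$ and $Q\not\subset\Sigma$. The chain $[Q,R]$ has fewer than $m$ blocks of type I. For $F=A$ this holds because $(A^*)^2$ is additive, and in the other cases there are no such blocks. If the chain had $2m$ complete blocks, then $Q$ would lie in $\Sigma$. Hence it has at most $2m$ blocks in all.

If $F=A$, then \eqref{block} and the Cauchy--Schwarz inequality give
\[
D[Q,R]\le2m\Lambda r+C_1\sqrt{2m}\,A^*[Q,R]\le C\sqrt m.
\]
If $F=N$ or $F=D$, each block has $\Phi\le\Lambda+C_1$, so $D[Q,R]\le Cm$ and $A[Q,R]^2\le Cm$. In all three cases $F'[Q,R]\le Cm^{1/q}$. For large $\lambda$ we take $m=\lfloor(\lambda/C)^q\rfloor$. For bounded $\lambda$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k(x,Y)=\psi(|Y-x|/h)h^{1-n}$ on $\Gamma_\alpha(x)$, and $k=0$ elsewhere. Write $\mathcal K\nu(x)=\int k(x,Y)\,d\nu(Y)$. Then $D_\psi u=\sup_a\mathcal K\mu_a$ and $(A_\psi u)^2=\mathcal K(|\nabla u|^2dY)$. Both functions are lower semicontinuous by Fatou's lemma.

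Let $x\in R$, and let $x^*$ lie in the parent of $R$. If $P$ is a strict ancestor of $R$, then on the annulus $\frac32t_P\le|Y-x|<3t_P$ we have
\[
|k(x,Y)-k(x^*,Y)|\lesssim\ell(R)\,t_P^{-n}\,1_{U_P}(Y),
\]
by \eqref{W1} and the Lipschitz continuity of $\psi$ and $h$. For the annuli with $x\in P\subset R$, \eqref{W1} gives $k(x,Y)\lesssim t_P^{1-n}1_{U_P}(Y)$. So for every positive measure $\nu$ on $\Omega$,
\begin{equation}\label{split}
\mathcal K\nu(x)\le\mathcal K\nu(x^*)+C\sum_{P\supsetneq R}\frac{\ell(R)}{\ell(P)}\,t_P^{1-n}\nu(U_P)+C\sum_{P:\,x\in P\subset R}t_P^{1-n}\nu(U_P).
\end{equation}
If $R$ is a top cube, the same holds without the first two terms.

To prove \eqref{DA} and \eqref{DN}, we may assume that $\eps$ is small and that the relatively open set $\{D_\psi u>\lambda\}$ has finite measure. Write this set as the union of its maximal cubes $R$. If $R$ is not a top cube, choose $x^*$ in its parent with $D_\psi u(x^*)\le\lambda$.

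Let $x\in R$ satisfy $D_\psi u(x)>2\lambda$ and $F_\beta u(x)\le\eps\lambda$. By \eqref{single}, the middle term of \eqref{split} with $\nu=\mu_a$ is at most $C\eps\lambda\le\lambda/2$, for every $a$. Hence some cube $Q$ with $x\in Q\subset R$ has $D[Q,R]>c\lambda$, while $F^*[Q,R]\le C\eps\lambda$. By Proposition \ref{tails}, these points $x$ have measure at most $Ce^{-c/\eps^q}\sigma(R)$. Summing over $R$ gives \eqref{DA} and \eqref{DN}.

The proof of \eqref{AD} is the same, with $\nu=|\nabla u|^2dY$. The middle term of \eqref{split} is then at most $C\eps^2\lambda^2$, and we find $Q$ with $A[Q,R]>c\lambda$.

Finally, the argument is unchanged if $k$ is multiplied by the indicator of a compact subset of $\Omega$. The resulting functional $f$ is bounded and has bounded support. Integrating the good-$\lambda$ inequality gives
\[
2^{-p}\|f\|_p^p\le Ce^{-c/\eps^q}\|f\|_p^p+\eps^{-p}\|F_\beta u\|_p^p.
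\]
Choose $\eps=c'(1+p)^{-1/q}$ with $c'$ small, absorb the first term on the right, and let the compact set exhaust $\Omega$. Applying this with an aperture $\alpha'\in(\alpha,\beta)$, and with $\psi=1$ on $[0,\alpha]$, we obtain \eqref{Lp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LIL}]
Fix $R$ with $11t_R<1$. Use Proposition \ref{tails} with $s=2^j$ and $\lambda=C\sqrt{\log j}$, for a large $C$. By the Borel--Cantelli lemma, for a.e.\ $x\in R$, all large $j$, and all $Q$ with $x\in Q\subset R$,
\[
A^*[Q,R]\le2^j\quad\Longrightarrow\quad D[Q,R]\le C2^j\sqrt{\log j}.
\]
For small $t$, let $Q\ni x$ be the smallest cube with $t_Q\ge8\beta t$. Then $A^*[Q,R]\lesssim A_\beta^{t/2}u(x)$.

We split the truncated cone into three parts. The part where $|Y-x|\ge3t_R$ contributes to $D^t_\alpha u(x)$ a finite amount independent of $t$. The part where $\frac32t_Q\le|Y-x|<3t_R$ contributes at most $CD[Q,R]$, by \eqref{W1}. The remaining part is covered by boundedly many balls of radius comparable to $t$, whose quadruples lie in $\Gamma_\beta(x)\cap\{t/2<|Y-x|<1\}$. It contributes at most $CA_\beta^{t/2}u(x)$, by Lemma \ref{interior}. Choosing $2^j\approx A_\beta^{t/2}u(x)$ with $2^j\ge A^*[Q,R]$ proves the first claim. The second follows in the same way with $A$ and $D$ interchanged.
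\end{proof}

\begin{remark}\label{sharp}
The decay rates are optimal already in the half-plane, whenever $\psi(1)>0$. For large $m$ let
\[
v+iu=\log\frac{z+ie^{-m}}{z+i}.
\]
Then $|u|\le\pi$ and $A_\beta u\lesssim\sqrt m$. Also $D_\beta v\le2\pi$, since the flux of $v$ through any of its level circles is $2\pi$. The function $u$ vanishes on the imaginary axis, where $|\nabla u|\approx1/y$ for $e^{-m}<y<1$. For $|x|<e^{-m}$ we therefore have $D_\psi u(x)\gtrsim m$, and similarly $A_\psi v(x)\gtrsim\sqrt m$. Both of these functionals are $O(1/|x|)$, uniformly in $m$. So the ratio of the two measures in \eqref{DA}, \eqref{DN} and \eqref{AD} can be at least $ce^{-m}$, with $\eps\approx m^{-1/2}$, $m^{-1}$ and $m^{-1/2}$ respectively.
\end{remark}

\section{Random signs and the proof of Theorem \ref{char}}

In this section $n\ge2$, $\Omega$ satisfies the corkscrew condition, $p>n/(n-1)$, and $\omega^X$ is the harmonic measure of $\Omega$. We use the standard fact that the $L^p(\sigma)$ norms of $A_\gamma u$ for different $\gamma>1$ are comparable, and likewise those of $N_\gamma u$ (see \cite[Chapter 6]{HMMM}). With Theorem \ref{main}, this shows that (a) implies (b) and (c). For the converse we need two known results.

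\begin{lemma}[{\cite[Section 3]{BT}}]\label{decay}
Let $R\in\dd$, and let $u$ be the Poisson integral of a Borel function $g$ with $|g|\le1$, supported in $B(x_R,2a_1\ell(R))$. Then
\[
|u(X)|\lesssim\big(1+|X-x_R|/\ell(R)\big)^{1-n}\quad\text{and}\quad\|N_\gamma u\|_p^p\lesssim\sigma(R).
\]
\end{lemma}

This is stated in \cite{BT} for data supported in one cube. Our ball meets boundedly many cubes of the generation of $R$.

\begin{lemma}[{\cite[Section 3 and Proposition 5.1]{GMT}; see also \cite[Section 4]{BT}}]\label{gmt}
There are a structural constant $\vartheta\in(0,1)$ and, for each $Q\in\dd$, a point $p_Q\in\Omega$ with $\delta(p_Q)\approx|p_Q-x_Q|\approx\ell(Q)$, such that the following hold with $V_Q=B(p_Q,\delta(p_Q)/10)$.
\begin{enumerate}
\item If $E_Q\subset Q$ is Borel and $\omega^{p_Q}(E_Q)\ge(1-\vartheta)\omega^{p_Q}(Q)$, then there is a Borel function $0\le f_Q\le1_{E_Q}$ whose Poisson integral has gradient of size at least $c/\ell(Q)$ on $V_Q$.
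\item Let $\LD(R)$ consist of the maximal cubes $Q\subset R$ with
\[
\frac{\omega^{p_R}(Q)}{\sigma(Q)}\le\vartheta\,\frac{\omega^{p_R}(R)}{\sigma(R)}.
\]
Put $\LD^0(R)=\{R\}$ and $\LD^{k+1}(R)=\bigcup_{Q\in\LD^k(R)}\LD(Q)$. If
\begin{equation}\label{pack}
\sum_{k\ge0}\ \sum_{Q\in\LD^k(R)}\sigma(Q)\le C\sigma(R)\qquad\text{for all }R\in\dd,
\end{equation}
then $E$ is UR.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{char}]
Assume (b) or (c). First let $u$ be the Poisson integral of a compactly supported Lipschitz function. Boundary H\"older estimates hold because $E$ is ADR. Together with the decay in Lemma \ref{decay}, they give $A_\alpha u(x)\le C_u(1+|x|)^{1-n}$. Thus $\|A_\alpha u\|_p<\infty$. By \eqref{occ} we have $(A_\alpha u)^2\le2N_\alpha u\,D_\alpha u$, and hence
\[
\|A_\alpha u\|_p^2\le2\|N_\alpha u\|_p\|D_\alpha u\|_p.
\]
Under either hypothesis, a change of aperture now gives, for each $\gamma>1$,
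\begin{equation}\label{SN}
\|A_\gamma u\|_p\lesssim\|N_\gamma u\|_p .
\end{equation}
We fix $\gamma$ so large that $V_Q\subset\Gamma_\gamma(x)$ whenever $x\in Q$.

Fix $R\in\dd$ and a finite subfamily $\mathcal F$ of $\bigcup_k\LD^k(R)$. For $Q\in\mathcal F$ let $E_Q=Q\setminus\bigcup\LD(Q)$. These sets are disjoint, and the definition of $\LD(Q)$ gives $\omega^{p_Q}(E_Q)\ge(1-\vartheta)\omega^{p_Q}(Q)$. Let $f_Q$ be given by Lemma \ref{gmt}.

Choose compact sets in $E_Q$ carrying almost all of $\omega^{p_Q}(E_Q)$. They have disjoint neighborhoods in $B(x_R,2a_1\ell(R))$. So we can approximate $f_Q$ in $L^1(\omega^{p_Q})$, as closely as we wish, by Lipschitz functions $0\le g_Q\le1$ with disjoint supports in that ball. By Harnack's inequality and interior estimates, we can arrange that the Poisson integral $u_Q$ of $g_Q$ still satisfies $|\nabla u_Q|\gtrsim1/\ell(Q)$ on $V_Q$.

Let $u=\sum_{Q\in\mathcal F}\epsilon_Qu_Q$, with independent symmetric signs $\epsilon_Q$. Then $\Ex|\nabla u|^2=\sum_Q|\nabla u_Q|^2$. The balls $V_Q$ with $Q\ni x$ have bounded overlap, so
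\[
\Ex\,A_\gamma u(x)^2\gtrsim\sum_{Q\in\mathcal F}1_Q(x).
\]
Now $A_\gamma u(x)$ is the norm of a random sum in the Hilbert space $L^2(\Gamma_\gamma(x),\delta^{1-n}dY)$. The Khintchine--Kahane inequality, \eqref{SN} and Lemma \ref{decay} therefore give
\[
\int\Big(\sum_{Q\in\mathcal F}1_Q\Big)^{p/2}d\sigma\lesssim\Ex\|A_\gamma u\|_p^p\lesssim\Ex\|N_\gamma u\|_p^p\lesssim\sigma(R).
\]
By monotone convergence, the same bound holds for the whole family $\bigcup_k\LD^k(R)$.

On $\bigcup\LD^k(R)$ the sum of indicators exceeds $k$. So there is $k_0$, independent of $R$, with $\sigma(\bigcup\LD^{k_0}(R))\le\sigma(R)/2$. Iterating, we get $\sigma(\bigcup\LD^{jk_0}(R))\le2^{-j}\sigma(R)$. The cubes of each $\LD^k(R)$ are disjoint and their unions decrease with $k$. Hence \eqref{pack} holds with $C=2k_0$, and $E$ is UR.
\end{proof}

\end{document}
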